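\documentclass[a4paper,12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\a}{{\underline{a}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\PR}{\mathbb{PR}^1}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\BB}{\mathcal B}
\newcommand{\ld}{\underline{\dim}}

\begin{document}
\title{A short proof of the Falconer--Kempton projection theorem for self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setlength{\parskip}{0.3cm} \setlength{\parindent}{0cm}

\begin{abstract}
Let $\mu$ be a Bernoulli measure on a plane self-affine set whose defining matrices have positive entries. Falconer and Kempton proved that, apart from at most one direction, no projection of $\mu$ has smaller Hausdorff dimension than the projection in a direction typical for the Furstenberg measure. We derive this from an elementary inequality for overlapping intervals and Birkhoff's ergodic theorem for a Bernoulli shift. The proof uses no entropy, stopping times or suspension flows, and needs no separation condition.
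\end{abstract}

\section{Introduction}

By Marstrand's theorem \cite{Mar} and its version for measures, a finite Borel measure $\mu$ on the plane satisfies
\begin{equation}\label{marstrand}
\dim_H\pi_\theta\mu=\min\{\dim_H\mu,1\}
\end{equation}
for Lebesgue almost every $\theta$, where $\pi_\theta$ is orthogonal projection along the direction $\theta$. To say anything about a prescribed direction one needs $\mu$ to have some structure. Hochman and Shmerkin \cite{HS} introduced local entropy averages for this purpose, and obtained \eqref{marstrand} in every direction for separated self-similar measures with dense rotations; see \cite{AS,FJ} for extensions. For certain measures with a convolution structure there is another approach, through submultiplicativity of $L^q$ norms, see \cite{GSSY,NPS}.

For a self-affine measure the natural reference measure on directions is the Furstenberg measure $\mu_F$. When the matrices are positive, B\'ar\'any \cite{Bar} showed that $\mu_F$-almost all projections have the same dimension $\beta(\mu)$. The main theorem of Falconer and Kempton \cite[Theorem 3.1]{FK} is that $\dim_H\pi_\theta\mu\ge\beta(\mu)$ for every $\theta$, with at most one explicit exception. They recode the symbolic space by stopping times, factor the projection through a tree so as to apply the theorems of \cite{HS}, and control the directions seen at the stopping times through the time-$N$ map of a suspension flow. Entropies of projections are also estimated, using stopping times, in \cite{BHR,HR}. Most recently, B\'ar\'any, K\"aenm\"aki and Kolossv\'ary \cite{BKK} have treated strongly irreducible proximal systems in $\mathbb R^d$. Their passage from typical directions to all directions again rests on a suspension flow and local entropy averages.

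In this paper we prove the theorem of Falconer and Kempton by estimating the mass of intervals directly. Cut a typical coding sequence into blocks of a fixed length $m$. However the projected cylinders overlap, the mass of the interval coded by the first $N$ blocks is at most a product of $N$ masses, one for each block, up to a factor $O(m)$ per block. This follows by listing the intervals through a point in order of length. The ergodic theorem evaluates the product, and the loss in dimension is $O(m^{-1}\log m)$. Since the intervals need not have comparable lengths, there are no stopping times, and hence no flow.

The plan of averaging a finite-scale quantity along an orbit and then refining the scale is that of \cite{HS}, and Proposition \ref{product} takes the place of their local entropy averages. The identity \eqref{renorm} and the two-sided coding of directions are as in \cite{FK,FK2}. Comparing a measure with a product by Markov's inequality and the Borel--Cantelli lemma is a familiar device in information theory, see \cite{AC}. For self-similar measures with overlaps, Feng and Feng \cite{FF} obtain finite-level lower bounds for dimension by way of projection entropy. What we add is the use of Lemma \ref{overlap} to obtain Proposition \ref{product}, and the proof that results.

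\section{Preliminaries}

Let $\Lambda=\{1,\dots,k\}$. For $i\in\Lambda$ let $A_i$ be an invertible $2\times2$ matrix with strictly positive entries and $\|A_i\|<1$, and let
\begin{equation}\label{ifs}
T_i(x)=A_ix+d_i\qquad(x\in\mathbb R^2).
\end{equation}
Write $E$ for the attractor of these maps and $D$ for the closed unit disc. After a dilation of the plane we have $|d_i|\le\frac12(1-\|A_i\|)$, so that $T_i(D)\subset D$ and $E\subset\frac12D$. Fix a probability vector $(p_i)$ with $p_*:=\min_ip_i>0$. For a word $w=a_1\cdots a_n$ put $T_w=T_{a_1}\circ\cdots\circ T_{a_n}$, $A_w=A_{a_1}\cdots A_{a_n}$ and $p_w=p_{a_1}\cdots p_{a_n}$.

Let $\PP$ be the product measure on $\Lambda^{\mathbb Z}$ with marginals $(p_i)$. Every power $\sigma^m$, $m\geq1$, of the left shift is ergodic for $\PP$. For $\a\in\Lambda^{\mathbb Z}$ write $\a|n=a_1\cdots a_n$ and $x(\a)=\lim_nT_{\a|n}(0)$, so that $x(\a)=T_{\a|n}(x(\sigma^n\a))$. The {\it Bernoulli measure} $\mu$ on $E$ is the law of $x(\a)$. For every $m$ it satisfies
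\begin{equation}\label{selfaffine}
\mu=\sum_{w\in\Lambda^m}p_w\,T_w\mu .
\end{equation}

Let $\PR$ be the space of lines through the origin, with the angle $\angle$ as metric. It is the union of the closed arcs $\QQ_1$ and $\QQ_2$ of lines through the first and second quadrants. Each $A_i$ maps $\QQ_1$ into its interior, each $A_i^{-1}$ does the same for $\QQ_2$, and there are $C>0$ and $\rho<1$ such that
\begin{equation}\label{contract}
\text{the arcs $A_w\QQ_1$ and $A_w^{-1}\QQ_2$ have length at most $C\rho^n$}\quad(w\in\Lambda^n).
\end{equation}
To check this standard fact, describe a line in $\QQ_1$ by the logarithm $t$ of its slope. A positive matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ acts by $t\mapsto\log\frac{c+de^t}{a+be^t}$, which has bounded range and derivative of modulus at most $|ad-bc|/(ad+bc)<1$. Its inverse acts on the lines of slope $-e^t$ by the same formula with $a$ and $d$ exchanged.

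The {\it Furstenberg measure} $\mu_F$ is the unique probability measure on $\QQ_2$ with $\mu_F=\sum_ip_i\,A_i^{-1}\mu_F$. By \eqref{contract} it is the law of the direction $\xi(\a)$ given by
\[
\{\xi(\a)\}=\bigcap_{n\ge0}A_{a_0}^{-1}A_{a_{-1}}^{-1}\cdots A_{a_{-n}}^{-1}\QQ_2 .
\]
Note that $\xi(\sigma^n\a)=A_{\a|n}^{-1}\xi(\a)$. As $\xi(\a)$ and $x(\a)$ depend on disjoint sets of coordinates, their joint law is $\mu_F\times\mu$.

For $\theta\in\PR$ let $u_\theta$ be a unit normal to $\theta$; its sign will not matter. Put $\pi_\theta(x)=\langle x,u_\theta\rangle$ and $\mu_\theta=\pi_\theta\mu$. Then
\[
I_\theta(w):=\pi_\theta(T_w(D))\quad\text{is a closed interval of radius}\quad r_\theta(w):=|A_w^Tu_\theta| .
\]
Since $A_w^Tu_\theta$ is normal to $A_w^{-1}\theta$, there is an affine map $f_{\theta,w}$ of $\mathbb R$, with slope $\pm r_\theta(w)$, such that
\begin{equation}\label{renorm}
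\pi_\theta\circ T_w=f_{\theta,w}\circ\pi_{A_w^{-1}\theta}.
\end{equation}
Hence, for all words $v$ and $w$,
\begin{equation}\label{nest}
I_\theta(vw)=f_{\theta,v}\big(I_{A_v^{-1}\theta}(w)\big)\subset I_\theta(v),\qquad
r_\theta(vw)=r_\theta(v)\,r_{A_v^{-1}\theta}(w).
\end{equation}

Write $B(z,r)$ for a closed ball. The {\it lower local dimension} of a measure $\nu$ at $z$ is $\ld(\nu,z)=\liminf_{r\to0}\log\nu(B(z,r))/\log r$. By monotonicity in $r$, if $-\frac1n\log r_n\to c\in(0,\infty)$ then
\begin{equation}\label{sequence}
\liminf_{n\to\infty}-\frac1n\log\nu(B(z,r_n))=c\,\ld(\nu,z).
\end{equation}
The lower and upper Hausdorff dimensions of $\nu$ are the essential infimum and supremum of $\ld(\nu,\cdot)$, see \cite[Chapter 10]{Fal}. Our statements hold whichever of the two is denoted by $\dim_H\nu$.

\section{Statement of Results}

If the Perron eigenvectors of the $A_i$ all span one line $e$, let $\BB=\PR\setminus\{e\}$. Otherwise let $\BB=\PR$. Define
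\begin{equation}\label{beta}
\beta(\mu)=\iint\ld(\mu_\theta,\pi_\theta x)\,d\mu(x)\,d\mu_F(\theta).
\end{equation}
B\'ar\'any \cite[Proposition 3.3]{Bar} proved that for $\mu_F$-almost all $\theta$ the measures $\mu_\theta$ are exact dimensional with a common dimension. That dimension is therefore \eqref{beta}, so $\beta(\mu)$ is the constant appearing in \cite{FK}. The proof of the following theorem uses only the definition \eqref{beta}.

\begin{theorem}[Falconer--Kempton]\label{main}
Let $\mu$ be a Bernoulli measure on the attractor of \eqref{ifs}, and let $\theta\in\BB$. Then $\ld(\mu_\theta,z)\ge\beta(\mu)$ for $\mu_\theta$-almost all $z$. In particular
\[
\dim_H\pi_\theta\mu\ge\beta(\mu).
\]
\end{theorem}

For completeness we recall its principal consequence, also from \cite{FK}. Let $\alpha_1\ge\alpha_2$ denote singular values, let $\chi_i$ be the almost sure limit of $-\frac1n\log\alpha_i(A_{\a|n})$, and let $h=-\sum_ip_i\log p_i$. The {\it Lyapunov dimension} $\dim_L\mu$ is $h/\chi_1$ if $h\le\chi_1$, and $1+(h-\chi_1)/\chi_2$ otherwise.

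\begin{cor}\label{cor}
If $\dim_H\mu=\dim_L\mu$ then \eqref{marstrand} holds for every $\theta\in\BB$.
\end{cor}

\begin{proof}
Put $L(t)=(h+t(\chi_2-\chi_1))/\chi_2$ and $s=\min\{\dim_L\mu,1\}$, so that $\dim_L\mu=L(s)$. It is known that
\begin{equation}\label{LY}
\chi_1<\chi_2\qquad\text{and}\qquad\dim_H\mu\le L(\beta(\mu));
\end{equation}
we include a proof in the appendix. Thus $L$ is strictly increasing, and the hypothesis forces $\beta(\mu)\ge s$. Theorem \ref{main} gives $\dim_H\mu_\theta\ge\min\{\dim_H\mu,1\}$, and the reverse inequality holds for any projection.
\end{proof}

The results of \cite{FK} on projections of sets use Theorem \ref{main} only through its statement, and we do not repeat them.

\subsection{Examples}

Let $A=\frac1{24}\left(\begin{smallmatrix}7&1\\1&7\end{smallmatrix}\right)$, and take $T_1(x)=Ax$ and $T_2(x)=Ax+d$ with equal weights. Then $e$ is spanned by $(1,1)$, and $\mu_F$ is the point mass at the line spanned by $(1,-1)$. If $d=(1,-1)$ then $\beta(\mu)=0$, although every other projection has dimension $\frac12$, so the inequality in Theorem \ref{main} can be strict. If $d=(1,1)$ then $\beta(\mu)=\log2/\log3$ while $\mu_e$ is a point mass, so $e$ must be excluded. Adjoining a third map of weight zero with a different Perron direction shows why such maps must be discarded before $\BB$ is defined.

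\section{Proof of the Main Theorem}

Fix a block length $m\ge1$. Write $3I$ for the interval concentric with $I$ and three times as long, and put
\[
q_\theta(w)=\mu_\theta(3I_\theta(w))\quad(w\in\Lambda^m),\qquad K_m=1+m\log(1/p_*).
\]
All the control of overlaps that we need is in the following lemma.

\begin{lemma}\label{overlap}
For all $\theta\in\PR$ and $y\in\mathbb R$,
\[
\sum_{w\in\Lambda^m:\ y\in I_\theta(w)}\frac{p_w}{q_\theta(w)}\le K_m .
\]
\end{lemma}

\begin{proof}
List the words in the sum as $w_1,\dots,w_l$ so that the lengths of the intervals $I_\theta(w_i)$ are non-decreasing, and put $s_i=p_{w_1}+\dots+p_{w_i}$. These intervals all contain $y$, so the first $i$ of them lie in $3I_\theta(w_i)$. By \eqref{selfaffine} this gives $q_\theta(w_i)\ge s_i$. The sum is therefore at most
\[
1+\sum_{i=2}^l\frac{s_i-s_{i-1}}{s_i}\le1+\int_{s_1}^{1}\frac{ds}{s}\le K_m.\qedhere
\]
\end{proof}

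For a word $W=w_1\cdots w_N$ made of $N$ blocks $w_j\in\Lambda^m$, define
\[
Q_\theta(W)=q_\theta(w_1)\,q_{A_{w_1}^{-1}\theta}(w_2)\cdots q_{A_{w_1\cdots w_{N-1}}^{-1}\theta}(w_N).
\]

\begin{prop}\label{product}
Let $\theta\in\PR$. For $\PP$-almost every $\a$ and all large $N$,
\[
\mu_\theta\big(I_\theta(\a|Nm)\big)\le(2K_m)^N\,Q_\theta(\a|Nm).
\]
\end{prop}

\begin{proof}
For $y\in\mathbb R$ let
\[
S_N(y)=\sum_{W\in\Lambda^{Nm}:\ y\in I_\theta(W)}\frac{p_W}{Q_\theta(W)} .
\]
Lemma \ref{overlap} says that $S_1\le K_m$. For $N\ge2$ write $W=vw$, where $w$ is the last block, so that $Q_\theta(W)=Q_\theta(v)\,q_{A_v^{-1}\theta}(w)$. By \eqref{nest}, if $y\in I_\theta(W)$ then $y\in I_\theta(v)$ and $f_{\theta,v}^{-1}(y)\in I_{A_v^{-1}\theta}(w)$. Summing first over $w$, and using Lemma \ref{overlap} in the direction $A_v^{-1}\theta$, we get $S_N\le K_mS_{N-1}$. Hence $S_N\le K_m^N$, and
\[
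\int\frac{\mu_\theta(I_\theta(\a|Nm))}{Q_\theta(\a|Nm)}\,d\PP(\a)=\int S_N(y)\,d\mu_\theta(y)\le K_m^N .
\]
By Markov's inequality the stated bound fails with probability at most $2^{-N}$, and the Borel--Cantelli lemma applies.
\end{proof}

Next we check that the starting direction is forgotten. Write
\[
\theta_n=A_{\a|n}^{-1}\theta,\qquad\xi_n=\xi(\sigma^n\a)=A_{\a|n}^{-1}\xi(\a).
\]

\begin{lemma}\label{forget}
If $\theta\in\BB$ then $\angle(\theta_n,\xi_n)\to0$ for $\PP$-almost every $\a$.
\end{lemma}

\begin{proof}
If $\theta\notin A_{\a|n}\QQ_1$ for some $n$, then $\theta_n$ and $\xi_n$ both lie in $\QQ_2$, and the conclusion follows from \eqref{contract}. So we must show that, almost surely, the decreasing arcs $A_{\a|n}\QQ_1$ do not all contain $\theta$.

If there is a common Perron direction $e$, these arcs shrink to $e\ne\theta$. Otherwise some $A_i$ and $A_j$ have different Perron directions, so $A_i^l\QQ_1$ and $A_j^l\QQ_1$ are disjoint for some $l$. For each word $w$, at least one of $A_wA_i^l\QQ_1$ and $A_wA_j^l\QQ_1$ then misses $\theta$. Thus $\PP\{\theta\in A_{\a|nl}\QQ_1\}\le(1-p_*^l)^n\to0$.
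\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\theta\in\BB$. Statements about $\a$ below hold $\PP$-almost surely, and we abbreviate $x(\a)$ and $\xi(\a)$ to $x$ and $\xi$.

We begin with the lengths of the intervals. Let $\chi=-\int\log r_{\xi}(a_1)\,d\PP$, which lies in $(0,\infty)$. By \eqref{nest}, $\log r_\theta(\a|n)=\sum_{j=0}^{n-1}\log r_{\theta_j}(a_{j+1})$, and likewise with $\xi$ in place of $\theta$. The functions $\eta\mapsto\log r_\eta(i)$ are uniformly continuous, so Lemma \ref{forget} and the ergodic theorem give
\begin{equation}\label{rate}
\lim_{n\to\infty}-\frac1n\log r_\theta(\a|n)=\lim_{n\to\infty}-\frac1n\log r_\xi(\a|n)=\chi .
\end{equation}

We turn to their masses. Define
\[
g_m(\a)=-\log\mu_\xi\big(B(\pi_\xi x,\,5r_\xi(\a|m))\big).
\]
The ball contains $I_\xi(\a|m)$, so $0\le g_m\le m\log(1/p_*)$. We claim that for all large $n$
\begin{equation}\label{compare}
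-\log q_{\theta_n}(a_{n+1}\cdots a_{n+m})\ge g_m(\sigma^n\a).
\end{equation}
Put $w=a_{n+1}\cdots a_{n+m}$, $x_n=x(\sigma^n\a)\in T_w(D)$ and $\delta_n=\angle(\theta_n,\xi_n)$. If $y\in D$ and $\pi_{\theta_n}y\in3I_{\theta_n}(w)$, then $|\pi_{\theta_n}(y-x_n)|\le4r_{\theta_n}(w)$. Up to sign, the unit normals to $\theta_n$ and $\xi_n$ differ by at most $\delta_n$, so
\[
|\pi_{\xi_n}(y-x_n)|\le4r_{\theta_n}(w)+2\delta_n\le4r_{\xi_n}(w)+6\delta_n .
\]
This is at most $5r_{\xi_n}(w)$ once $6\delta_n\le\min_{v\in\Lambda^m}\alpha_2(A_v)$, which proves \eqref{compare}.

Take logarithms in Proposition \ref{product} and use \eqref{compare} at the multiples of $m$. The ergodic theorem for $\sigma^m$ gives
\[
\liminf_{N\to\infty}-\frac1N\log\mu_\theta\big(I_\theta(\a|Nm)\big)\ge\int g_m\,d\PP-\log(2K_m).
\]
Since $x\in T_{\a|n}(\frac12D)$, the interval $I_\theta(\a|n)$ contains $B(\pi_\theta x,\frac12r_\theta(\a|n))$. So by \eqref{sequence} and \eqref{rate},
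\begin{equation}\label{finite}
\ld(\mu_\theta,\pi_\theta x)\ge\int\frac{g_m}{m\chi}\,d\PP-\frac{\log(2K_m)}{m\chi}.
\end{equation}

Almost surely this holds for every $m$, and we let $m\to\infty$. The last term tends to $0$. By \eqref{sequence} and \eqref{rate} again, $\liminf_mg_m/(m\chi)=\ld(\mu_\xi,\pi_\xi x)$, which has integral $\beta(\mu)$ because $(\xi,x)$ has law $\mu_F\times\mu$. Fatou's lemma now gives $\ld(\mu_\theta,\pi_\theta x)\ge\beta(\mu)$. As $\pi_\theta x$ has law $\mu_\theta$, the theorem is proved.
\end{proof}

{\bf Remark.} Positivity served only to construct $\xi$ and to prove Lemma \ref{forget}. Suppose instead that the $A_i$ are invertible contractions of $\mathbb R^d$ generating a strongly irreducible and proximal semigroup, and let $\theta$ range over hyperplanes. The following facts are classical, see \cite[Part A, Chapter III]{BL}, applied to the transposes acting on normals. There is a unique stationary measure $\mu_F$; the measures $A_{a_0}^{-1}\cdots A_{a_{-n}}^{-1}\mu_F$ converge almost surely to a point mass $\delta_{\xi(\a)}$, where $\xi(\a)$ has law $\mu_F$; and for each pair $\theta,\theta'$ we have $\angle(A_{\a|n}^{-1}\theta,A_{\a|n}^{-1}\theta')\to0$ almost surely. By Fubini's theorem, Lemma \ref{forget} then holds for every $\theta$. The rest of the proof is unchanged, so $\dim_H\pi_\theta\mu\ge\beta(\mu)$ for every projection onto a line. This supplies the lower bound needed to pass from typical directions to all directions in \cite[Theorem 1.1]{BKK}.

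\section{Appendix: The Upper Bound for $\dim_H\mu$}

We prove \eqref{LY}, which is needed only for Corollary \ref{cor}. The dimension bound is the easy half of the Ledrappier--Young formula; compare \cite{Bar} and \cite[Lemma 4.2]{FK2}.

For $w\in\Lambda^n$ the columns of $A_w$ have length at most $\alpha_1(A_w)$ and, by \eqref{contract}, make an angle at most $C\rho^n$. Hence $\alpha_1\alpha_2=|\det A_w|\le C\rho^n\alpha_1^2$, and $\gamma:=\chi_2-\chi_1>0$.

Keep the notation $x,\xi,x_n,\xi_n$ of Section 4, and write $\alpha_i=\alpha_i(A_{\a|n})$. As $\xi$ is interior to $\QQ_2$, we may take $u_\xi$ to have positive coordinates. If $c>0$ is the smaller of them, positivity of $A_{\a|n}$ gives $r_\xi(\a|n)\ge c\alpha_1$. The matrix $A_{\a|n}$ maps the line $\xi_n$ to $\xi$ and multiplies distances from it by $r_\xi(\a|n)$. It therefore multiplies lengths along $\xi_n$ by $\alpha_1\alpha_2/r_\xi(\a|n)\le\alpha_2/c$. Thus for $y\in D$,
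\[
|T_{\a|n}(y)-x|\le2\alpha_2/c+\alpha_1|\pi_{\xi_n}(y-x_n)| .
\]
Put $R_n=2\alpha_2/c+\alpha_1e^{-n\gamma}$, so that $-\frac1n\log R_n\to\chi_2$ almost surely. By \eqref{selfaffine},
\[
\mu(B(x,R_n))\ge p_{\a|n}\,M_n,\qquad\text{where } M_n=\mu_{\xi_n}\big(B(\pi_{\xi_n}x_n,e^{-n\gamma})\big).
\]
Each pair $(\xi_n,x_n)$ has law $\mu_F\times\mu$. By B\'ar\'any's exact dimensionality result quoted in Section 3, $-\frac1n\log M_n\to\gamma\beta(\mu)$ in probability, and so almost surely along a subsequence. Also $-\frac1n\log p_{\a|n}\to h$ almost surely. Hence $\ld(\mu,x)\le(h+\gamma\beta(\mu))/\chi_2=L(\beta(\mu))$ almost surely, which proves \eqref{LY}.

\end{document}
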